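\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[all,cmtip]{xy}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem*{uthm}{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\theoremstyle{remark}
\newtheorem{rmk}[lemma]{Remark}

\makeatletter
\let\c@equation\c@lemma
\makeatother
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\Fact}{\mathbf{Fact}}
\newcommand{\co}{\colon}
\DeclareMathOperator{\colim}{colim}

\title{On initial factorizations and Hurewicz model structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

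\begin{abstract}
We give a short proof of the theorem of Barthel and Riehl that a topologically bicomplete category satisfying the monomorphism hypothesis has a Hurewicz-type model structure, whose trivial cofibrations and fibrations come from an algebraic weak factorization system. Among the factorizations of a map through a fibration with a chosen lifting function there is an initial one, by Freyd's initial object theorem, and initiality forces its left factor to be a trivial cofibration. The argument needs neither the free monad sequence nor a convergence theorem.
\end{abstract}

\maketitle

\section{Introduction}

In 1972, Str{\o}m showed that the homotopy equivalences, Hurewicz fibrations, and closed Hurewicz cofibrations make spaces into a model category \cite{strom}. These classes have analogues in any category enriched, tensored, and cotensored over spaces, and Schw\"anzl and Vogt established their lifting properties in that generality \cite{sv}. The hard axiom is the factorization of a map as a trivial cofibration followed by a fibration. The small object argument is unavailable, since fibrations are tested against a proper class of maps. Cole proposed an iterative substitute \cite{cole}, but Williamson found a gap in the proof: the lifts chosen at successive stages do not fit together.

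Barthel and Riehl repaired the argument under a smallness condition that they call the monomorphism hypothesis, recalled in Definition \ref{defn:mono}. This paper gives a simpler proof of their result \cite[5.22, 5.23]{br}.

\begin{uthm}
Let $\cC$ be a topologically bicomplete category satisfying the monomorphism hypothesis. The homotopy equivalences, $h$-fibrations, and strong cofibrations form a model structure on $\cC$. Its trivial cofibrations and its fibrations are the left and right classes of an algebraic weak factorization system.
\end{uthm}

The proof in \cite{br} regards the first step of Cole's construction as a pointed endofunctor and forms its free monad by a transfinite sequence of coequalizers. Kelly's theorem \cite[22.3]{kelly} shows that this sequence converges. A recognition theorem of Garner then makes the left factor a comonad, and the lifting property is deduced from the comonad.

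We do not construct the factorization by successive approximation. Given $f \co X \to Y$, we consider all factorizations $X \to Z \to Y$ in which the second map carries a lifting function. They form a complete category. Any map to an initial object has a section, and here those sections are exactly the lifts that make the left factor a trivial cofibration. To see that an initial object exists, it is enough, by Freyd's theorem, to bound the part of $Z$ that is generated from $X$ by lifting homotopies. This takes one recursion, of the length prescribed by the hypothesis. The recursion is carried out over a fibration whose lifts are already chosen, so there is no difficulty in fitting them together. Its result need not be free, and it need not stabilize.

Apart from elementary category theory, we use two textbook results: Freyd's theorem and the lifting property of acyclic Serre fibrations. The model structure is obtained without monads or comonads, and the algebraic weak factorization system is read off afterwards from the same universal property. The proof also shows that the monomorphism hypothesis can be replaced by a solution set condition that it implies. For spaces, $G$-spaces, and diagram spectra, that condition can be checked by counting points.

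Several ingredients come from earlier work. Lifting functions go back to Hurewicz \cite{hurewicz}. The idea of applying the free fibration with a lifting function to this problem is that of Barthel and Riehl, and our factorization is isomorphic to theirs. That composition of lifting functions yields a comultiplication is due to Garner; see \cite[4.15]{br}, and the general treatments in \cite{bg, bourke}, which reduce the construction of such factorization systems to the existence of free objects. Obtaining a solution set from generated subobjects is a classical method; compare \cite[V.6]{maclane} and \cite{barr, fk}. The closest recent work is the account of free algebras by van den Berg, Bourke, and Seip \cite[\S 2.2]{bbs}, based on the algebraic chains of Koubek and Reiterman \cite{kr}; see also \cite{vdb}. It proceeds by proving that the free chain stabilizes, assuming either that colimits of all chains of some length are preserved or that the ambient factorization system is proper. The monomorphism hypothesis assumes neither. Our contribution is to replace the free chain, its universal property, and its convergence by the direct argument of Proposition \ref{prop:solution}, which covers the whole hypothesis with no division into cases.

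In Section \ref{sec:initial}, we define initial factorizations and prove their lifting property. In Section \ref{sec:small}, we show that they exist. In Section \ref{sec:model}, we deduce the theorem.

\section{Initial factorizations}\label{sec:initial}

\subsection{Topological categories}

Let $\Top$ be a convenient, cartesian closed category of spaces, such as $k$-spaces or compactly generated weak Hausdorff spaces. Throughout, $\cC$ is \emph{topologically bicomplete}: it is complete and cocomplete, and it is enriched, tensored, and cotensored over $\Top$. Thus $\cC$ is locally small and
\[ \cC(A \otimes K, B) \cong \Top(K, \cC(A,B)) \cong \cC(A, B^K). \]
A \emph{homotopy} is a map $A \otimes I \to B$, where $I=[0,1]$, or equivalently a path in $\cC(A,B)$. We write $i_0, i_1 \co A \to A \otimes I$ for the ends of the cylinder. A morphism $(u,v) \co f \to g$ of the arrow category $\cC^{\mathbf 2}$ is a square with $gu=vf$.

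\begin{defn}
An \emph{$h$-fibration} is a map with the right lifting property against every $i_0 \co A \to A \otimes I$. It is \emph{acyclic} if it is also a homotopy equivalence. A \emph{strong cofibration} is a map with the left lifting property against all acyclic $h$-fibrations.
\end{defn}

\subsection{Lifting functions}

A \emph{homotopy lifting problem} for $p \co Z \to Y$ is a pair of maps $z \co A \to Z$ and $h \co A \otimes I \to Y$ with $pz = hi_0$.

\begin{defn}
A \emph{lifting function} for $p$ assigns to each such problem, naturally in $A$, a map $\lambda(z,h) \co A \otimes I \to Z$ with $\lambda(z,h) i_0 = z$ and $p\lambda(z,h) = h$. A map equipped with a lifting function is a \emph{cloven fibration}. A square $(u,v) \co (p,\lambda) \to (p',\lambda')$ is \emph{strict} if
\[ u \lambda(z,h) = \lambda'(uz, vh) \]
for all $(z,h)$. When $v$ is an identity, we simply say that $u$ is strict.
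\end{defn}

The \emph{mapping path object} $NZ = Z \times_Y Y^I$, formed using evaluation at $0$, defines a functor $N \co \cC/Y \to \cC$. A map $A \to NZ$ is the same thing as a homotopy lifting problem, so there is a universal problem
\[ \pi_Z \co NZ \to Z, \qquad \chi_Z \co NZ \otimes I \to Y. \]
By the Yoneda lemma, a lifting function amounts to a solution $\ell \co NZ \otimes I \to Z$ of this one problem, and strictness can be tested on it. In particular, the lifting functions for $p$ form a set, which is nonempty exactly when $p$ is an $h$-fibration.

\begin{lemma}\label{lem:formal} $\quad$
\begin{itemize}
\item[(i)] A composite $pq$ of cloven fibrations is cloven, in an associative and unital way, and $(q,1) \co pq \to p$ is strict. Strict squares can be stacked: if $(t,u) \co q \to q'$ and $(u,v) \co p \to p'$ are strict, so is $(t,v) \co pq \to p'q'$.
\item[(ii)] A pullback $v^*p$ of a cloven fibration is cloven, in such a way that a square $(u,v) \co p' \to p$ is strict if and only if the induced map $p' \to v^*p$ is.
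\item[(iii)] The limit in $\cC/Y$ of a diagram of cloven fibrations and strict maps is cloven, in such a way that a map into it is strict if and only if its components are.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), let $\lambda$ and $\nu$ be the lifting functions of $p$ and $q$. Lift through the two maps in turn, sending $(x,h)$ to $\nu(x,\lambda(qx,h))$. This rule is associative, and identity maps, with their unique lifting functions, are units. The two claims about strictness are the equations
\[ q\,\nu(x,\lambda(qx,h)) = \lambda(qx,h), \qquad t\,\nu(x,\lambda(qx,h)) = \nu'(tx,\lambda'(q'tx,vh)). \]
For (ii) and (iii), lift in each coordinate:
\[ ((y,z),h) \mapsto (h,\lambda(z,vh)), \qquad ((z_k)_k,h) \mapsto (\lambda_k(z_k,h))_k. \]
The last family is a cone because the maps in the diagram are strict. In both cases the equation for strictness can be checked coordinatewise.
\end{proof}

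\subsection{The category of factorizations}

\begin{defn}
For $f \co X \to Y$, let $\Fact(f)$ be the category whose objects are the factorizations $X \xrightarrow{j} Z \xrightarrow{p} Y$ of $f$ with $p$ a cloven fibration, and whose morphisms are the strict maps under $X$ and over $Y$. An initial object is called an \emph{initial factorization} of $f$ and is written
\[ X \xrightarrow{\ Cf\ } Ef \xrightarrow{\ Ff\ } Y. \]
\end{defn}

The right factor $Ff$ is an $h$-fibration by definition. The left factor is dealt with as follows.

\begin{prop}\label{prop:lift}
In an initial factorization, $Cf$ has the left lifting property against all $h$-fibrations.
\end{prop}

\begin{proof}
Since $h$-fibrations are stable under pullback, it suffices to find a lift in each square
\[ \xymatrix{ X \ar[r]^j \ar[d]_{Cf} & P \ar[d]^q \\ Ef \ar@{=}[r] \ar@{-->}[ur]^s & Ef } \]
with $q$ an $h$-fibration. Choose a lifting function for $q$. By Lemma \ref{lem:formal}(i), the pair $(j, Ff \cdot q)$ is an object of $\Fact(f)$, and $q$ is a morphism from it to the initial object. Initiality gives a morphism $s$ in the other direction and forces $qs=1$. As $s$ is a map under $X$, it is the desired lift.
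\end{proof}

\section{Smallness}\label{sec:small}

A set of objects in a category is \emph{weakly initial} if every object receives a map from one of its members. Freyd's initial object theorem says that a complete, locally small category with a weakly initial set has an initial object \cite[V.6, Thm.~1]{maclane}. We say that $\cC$ satisfies the \emph{solution set condition} if every $\Fact(f)$ has a weakly initial set.

\begin{lemma}\label{lem:freyd}
If $\cC$ satisfies the solution set condition, then every map has an initial factorization.
\end{lemma}

\begin{proof}
The category $\Fact(f)$ is locally small, and it is complete by Lemma \ref{lem:formal}(iii).
\end{proof}

\subsection{The monomorphism hypothesis}

An orthogonal factorization system $(\cE,\cM)$ is \emph{well-copowered} if each object has, up to isomorphism, only a set of $\cE$-quotients. An \emph{$\alpha$-chain} is a diagram indexed by the ordinals $\beta<\alpha$. The following is \cite[5.16]{br}.

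\begin{defn}\label{defn:mono}
The category $\cC$ satisfies the \emph{monomorphism hypothesis} if there are a well-copowered orthogonal factorization system $(\cE,\cM)$ on $\cC$ and an infinite regular cardinal $\alpha$ with the following property. Whenever $Z_\alpha$ is the colimit of an $\alpha$-chain in a slice $\cC/Y$ and every leg $Z_\beta \to Z_\alpha$ lies in $\cM$, the map $\colim_{\beta<\alpha} NZ_\beta \to NZ_\alpha$ is an isomorphism.
\end{defn}

Despite the name, the maps in $\cM$ are not required to be monomorphisms. We will recognize them by a standard cancellation property; compare \cite[1.3]{kelly}.

\begin{lemma}\label{lem:cancel}
If $(\cE,\cM)$ is well-copowered and $gk \in \cM$, then $k \in \cM$.
\end{lemma}

\begin{proof}
First, each $e \co A \to B$ in $\cE$ is an epimorphism. Otherwise $ue=ve$ for distinct maps $u,v \co B \to D$. Then for every cardinal $\theta$, the wide pushout of $\theta$ copies of $e$ is an $\cE$-quotient of $A$ with at least $2^\theta$ maps to $D$, contradicting well-copoweredness.

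Now write $k=me$ with $e \in \cE$ and $m \in \cM$. A lift in the square $(1,gm) \co e \to gk$ is a left inverse to the epimorphism $e$. So $e$ is invertible and $k \in \cM$.
\end{proof}

\subsection{The fibration generated by a map}

We need a substitute for the union of the images of a family of maps into $Z$.

\begin{defn}
Let $S$ be a set of objects of $\cC/Z$, and let $K \to Z$ be the colimit of the \emph{full} subcategory of $\cC/Z$ on $S$. Factor this map as $K \to U \to Z$, with the first map in $\cE$ and the second in $\cM$. We call $U \in \cC/Z$ the \emph{hull} of $S$. It comes with maps $\iota_A \co A \to U$ over $Z$, for $A \in S$, such that
\begin{equation}\label{eq:cocone}
\iota_B \, g = \iota_A \qquad \text{for every map $g \co A \to B$ over $Z$ between members of $S$.}
\end{equation}
\end{defn}

For surjections and subspace inclusions in $\Top$, the hull is the union of the images. In general $U \to Z$ need not be monic, but \eqref{eq:cocone} supplies every equation for which we would have wanted it to be.

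\begin{prop}\label{prop:solution}
The monomorphism hypothesis implies the solution set condition.
\end{prop}

\begin{proof}
Fix an object $X \xrightarrow{j} Z \xrightarrow{p} Y$ of $\Fact(f)$, with lifting function $\lambda$. We will map to it from an object of bounded size.

We work in $\cC/Z$, which contains $X$ by way of $j$. An object $m \co A \to Z$ lies over $Y$ by way of $pm$, so $NA$ is defined. Regard $NA$ and $NA \otimes I$ as objects over $Z$ by way of $m\pi_A$ and $\lambda(m\pi_A,\chi_A)$. Then
\[ A \xleftarrow{\ \pi_A\ } NA \xrightarrow{\ i_0\ } NA \otimes I \]
is a diagram in $\cC/Z$, and it is functorial in $A$ because $\lambda$ is natural.

\emph{The chain.} For $\beta<\alpha$, define $Z_\beta$ recursively to be the hull of
\[ S_\beta = \{X\} \cup \{\, Z_\gamma,\ NZ_\gamma,\ NZ_\gamma \otimes I \mid \gamma<\beta \,\}, \]
and write $\iota^\beta_A \co A \to Z_\beta$ for the accompanying maps. If $\gamma<\beta$ and $A \in S_\gamma$, then \eqref{eq:cocone} gives
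\[ \iota^\beta_{Z_\gamma} \, \iota^\gamma_A = \iota^\beta_A. \]
Hence the maps $\iota^\beta_{Z_\gamma}$ form an $\alpha$-chain over $Z$. Let $m \co Z_\alpha \to Z$ be its colimit, with legs $k_\beta \co Z_\beta \to Z_\alpha$. The same equation shows that, for $A$ in $S = \bigcup_{\beta<\alpha} S_\beta$, the map
\[ \iota_A = k_\beta \, \iota^\beta_A \co A \to Z_\alpha \]
is independent of the choice of $\beta$ with $A \in S_\beta$. We have $\iota_{Z_\beta} = k_\beta$. The maps $\iota_A$ again satisfy \eqref{eq:cocone}, since any two members of $S$ lie in a common $S_\beta$.

\emph{The lifting function.} Each $mk_\beta$ is in $\cM$ by the definition of a hull, so each $k_\beta$ is in $\cM$ by Lemma \ref{lem:cancel}. By the monomorphism hypothesis, and because $-\otimes I$ is a left adjoint,
\[ NZ_\alpha = \colim_{\beta<\alpha} NZ_\beta, \qquad NZ_\alpha \otimes I = \colim_{\beta<\alpha} (NZ_\beta \otimes I). \]
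By \eqref{eq:cocone}, the maps $\iota_{NZ_\beta \otimes I}$ glue to a map $\ell \co NZ_\alpha \otimes I \to Z_\alpha$ over $Z$. By \eqref{eq:cocone} again,
\[ \iota_{NZ_\beta \otimes I} \, i_0 = \iota_{NZ_\beta} = k_\beta \, \pi_{Z_\beta} \]
for every $\beta$, so $\ell i_0 = \pi_{Z_\alpha}$. That $\ell$ lies over $Z$ means that
\[ m\ell = \lambda(m\pi_{Z_\alpha},\chi_{Z_\alpha}). \]
In particular $pm\ell = \chi_{Z_\alpha}$. Thus $\ell$ defines a lifting function for $pm$, and the last display says that $m$ is strict. Together with $\iota_X \co X \to Z_\alpha$, this makes $Z_\alpha$ an object of $\Fact(f)$ and $m$ a morphism to the given object.

\emph{The bound.} We claim that for each $\beta \le \alpha$ there is a set $\cK_\beta$ of objects of $\cC$, independent of $(j,p,\lambda)$, that contains $Z_\beta$ up to isomorphism. Suppose $\cK_\gamma$ is given for all $\gamma<\beta$. Let $\cB$ be the set consisting of $X$ and the objects $A$, $NA$, and $NA \otimes I$, for all $A \in \bigcup_{\gamma<\beta} \cK_\gamma$ and all maps $A \to Y$. By construction, $Z_\beta$ is an $\cE$-quotient of the colimit of a faithful diagram in $\cC$ with at most $\alpha$ vertices, each isomorphic to a member of $\cB$. (For $\beta=\alpha$, take the chain and the identity quotient.) Up to isomorphism, such a diagram is specified by a list of at most $\alpha$ members of $\cB$ and subsets of the hom-sets between them. So there is only a set of these diagrams, and each colimit has only a set of $\cE$-quotients. This proves the claim.

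The objects of $\Fact(f)$ whose middle object belongs to $\cK_\alpha$ form a set, and we have shown that it is weakly initial.
\end{proof}

In the usual examples, one can verify the solution set condition without knowing anything about colimits.

\begin{example}
Let $\cC$ be the category of continuous functors from a small topological category $\cD$ to $\Top$, or its based analogue. This includes spaces, $G$-spaces, and diagram spectra \cite[2.2]{mmss}. A lifting function for $Z \to Y$ gives partial operations $z \mapsto \ell(z,\omega,t)$ on each $Z(d)$, indexed by the paths $\omega$ in $Y(d)$ and the points $t \in I$. Close the image of $X$ under these operations and the morphisms of $\cD$, and give the resulting subsets the subspace topology in $\Top$. This is a subfunctor of $Z$ to which $\ell$ restricts. Its cardinality is bounded in terms of $\cD$, $X$, and $Y$, so up to isomorphism only a set of objects of $\Fact(f)$ arise in this way.
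\end{example}

\section{Hurewicz model structures}\label{sec:model}

\subsection{Homotopy equivalences}

Two facts connect the preceding sections with homotopy theory. Both are known; see \cite{sv} and \cite[Ch.~4]{ms}. The proof uses the classical result that a Serre fibration of spaces that is a weak homotopy equivalence has the right lifting property against $\emptyset \to *$ and $\partial I \to I$ \cite[\S 2.4]{hovey}.

\begin{lemma}\label{lem:homotopy} $\quad$
\begin{itemize}
\item[(i)] A map with the left lifting property against all $h$-fibrations is a strong cofibration and a homotopy equivalence.
\item[(ii)] Every map factors, functorially, as a strong cofibration followed by a homotopy equivalence.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), such a map $i \co A \to B$ is a strong cofibration by definition. The map $A \to *$ is an $h$-fibration, using constant homotopies, so $i$ has a retraction $r$. The endpoint map $B^I \to B \times B$ is also an $h$-fibration: a homotopy lifting problem for it asks us to extend a map from three sides of $I \times I$ into some space $\cC(T,B)$, and the square retracts onto those sides. Lift $i$ against the endpoint map, with the constant homotopy at $i$ on top and $(ir,1)$ on the bottom. The result is a homotopy $ir \simeq 1$.

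For (ii), given $f \co X \to Y$, let $Mf$ be the pushout of $i_1 \co X \to X \otimes I$ along $f$. Then $f$ factors as $X \xrightarrow{c} Mf \xrightarrow{r} Y$, where $c$ is induced by $i_0$ and $r$ collapses the cylinder. Contracting $I$ to $1$ shows that $r$ is a homotopy equivalence. The map $c$ is the composite $X \to X \sqcup Y \to Mf$ of pushouts of
\[ \emptyset \to Y \qquad \text{and} \qquad X \otimes \partial I \to X \otimes I, \]
so it suffices to lift these two maps against an acyclic $h$-fibration $q$. For every $T$, the map of spaces $\cC(T,q)$ is a homotopy equivalence and, by adjunction, a Serre fibration. It therefore lifts against $\emptyset \to *$ and $\partial I \to I$. Take $T=Y$ and $T=X$ respectively, and transpose.
\end{proof}

\subsection{The monad and the comonad}

This subsection is not needed for the model structure. We recall the definition of \cite{gt, garner} in the form used in \cite{br}.

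\begin{defn}
An \emph{algebraic weak factorization system} is a functorial factorization $f = Ff \cdot Cf$ through objects $Ef$, together with natural maps $\mu_f \co EFf \to Ef$ and $\delta_f \co Ef \to ECf$, such that
\begin{itemize}
\item[(i)] $F$ is a monad on $\cC^{\mathbf 2}$ with unit $(Cf,1)$ and multiplication $(\mu_f,1)$;
\item[(ii)] $C$ is a comonad on $\cC^{\mathbf 2}$ with counit $(1,Ff)$ and comultiplication $(1,\delta_f)$;
\item[(iii)] the distributive law $\delta_f \, \mu_f = \mu_{Cf} \, E(\delta_f,\mu_f) \, \delta_{Ff}$ holds.
\end{itemize}
A map $i$ is in the \emph{left class} if the square $(Ci,1) \co i \to Fi$ has a lift. A map $p$ is in the \emph{right class} if the square $(1,Fp) \co Cp \to p$ has a lift.
\end{defn}

\begin{prop}\label{prop:awfs}
If every map has an initial factorization, then these factorizations form an algebraic weak factorization system.
\end{prop}

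\begin{proof}
Let $(u,v) \co f \to p$ be a square with $p$ cloven. Applying initiality to $v^*p$ and using Lemma \ref{lem:formal}(ii), we find that
\begin{equation}\label{eq:universal}
\text{there is a unique strict square } (w,v) \co Ff \to p \text{ with } w \cdot Cf = u.
\end{equation}
So $f \mapsto Ff$ is left adjoint to the forgetful functor from cloven fibrations and strict squares to $\cC^{\mathbf 2}$. This gives the functoriality and the monad. Explicitly, for $(u,v) \co f \to g$, the maps $E(u,v)$ and $\mu_f$ are determined by the first two strict squares below. Following Garner, we define $\delta_f$ by the third:
\begin{align*}
(E(u,v),v) &\co Ff \to Fg, & E(u,v) \cdot Cf &= Cg \cdot u, \\
(\mu_f,1) &\co FFf \to Ff, & \mu_f \cdot CFf &= 1, \\
(\delta_f,1) &\co Ff \to Ff \cdot FCf, & \delta_f \cdot Cf &= CCf.
\end{align*}

It remains to check the naturality of $\delta$, the two counit laws, coassociativity, and the distributive law. These are the five rows of the following table.
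\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
\text{equation} & \text{strict square} & \text{restriction} \\ \hline
\delta_g \, E(u,v) = E(u,E(u,v)) \, \delta_f & Ff \to Fg \cdot FCg & CCg \cdot u \\
FCf \cdot \delta_f = 1 & Ff \to Ff & Cf \\
E(1,Ff) \, \delta_f = 1 & Ff \to Ff & Cf \\
E(1,\delta_f) \, \delta_f = \delta_{Cf} \, \delta_f & Ff \to Ff \cdot FCf \cdot FCCf & CCCf \\
\delta_f \, \mu_f = \mu_{Cf} \, E(\delta_f,\mu_f) \, \delta_{Ff} & FFf \to Ff \cdot FCf & \delta_f
\end{array}
\]
The second row shows that $(\delta_f,\mu_f) \co CFf \to FCf$ is a square, so that the last row makes sense. By the three defining equations, both sides of each row restrict along $Cf$, or along $CFf$ in the last row, to the map in the third column. By \eqref{eq:universal}, it is enough to see that both sides are the tops of strict squares of the type in the second column, with bottom $v$ in the first row and $1$ in the others.

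This follows from Lemma \ref{lem:formal}(i). In the first row, stack $E(u,E(u,v)) \co FCf \to FCg$ on $E(u,v) \co Ff \to Fg$. In the second, use the strict square $(FCf,1) \co Ff \cdot FCf \to Ff$. In the third, stack $E(1,Ff) \co FCf \to Ff$ on $(Ff,1) \co Ff \to 1_Y$. In the fourth, stack $E(1,\delta_f) \co FCf \to FCCf$ on $\delta_f$, and stack $\delta_{Cf}$ on the identity of $Ff$. In the fifth, stack $\mu_{Cf} \, E(\delta_f,\mu_f) \co FCFf \to FCf$ on $\mu_f \co FFf \to Ff$. Each side of each equation is then a composite of strict squares.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $\cC$ be a topologically bicomplete category satisfying the monomorphism hypothesis or, more generally, the solution set condition.
\begin{itemize}
\item[(a)] There is a model structure on $\cC$ whose weak equivalences, fibrations, and cofibrations are the homotopy equivalences, $h$-fibrations, and strong cofibrations.
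\item[(b)] There is an algebraic weak factorization system on $\cC$ whose right class consists of the $h$-fibrations and whose left class consists of the strong cofibrations that are homotopy equivalences.
\end{itemize}
Both factorizations of the model structure can be chosen functorially.
\end{thm}

\begin{proof}
By Proposition \ref{prop:solution} and Lemma \ref{lem:freyd}, every map $f$ has an initial factorization. Here $Ff$ is an $h$-fibration, and $Cf$ is a strong cofibration and a homotopy equivalence by Proposition \ref{prop:lift} and Lemma \ref{lem:homotopy}(i). This is one of the two factorizations required for (a).

Homotopy equivalences are the maps that become invertible on passing to homotopy classes, so they satisfy two-out-of-three and are closed under retracts. The other two classes are closed under retracts because they are defined by lifting properties. For the second factorization, write $f=rc$ as in Lemma \ref{lem:homotopy}(ii). Then $f = Fr \cdot (Cr \cdot c)$, where $Cr \cdot c$ is a strong cofibration and $Fr$ is acyclic by two-out-of-three.

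One lifting axiom is the definition of a strong cofibration. For the other, consider these conditions on a map $i$:
\begin{itemize}
\item[(1)] $i$ is a strong cofibration and a homotopy equivalence;
\item[(2)] the square $(Ci,1) \co i \to Fi$ has a lift;
\item[(3)] $i$ has the left lifting property against all $h$-fibrations.
\end{itemize}
If (1) holds, then $Fi$ is acyclic by two-out-of-three, which gives (2). A lift as in (2) exhibits $i$ as a retract of $Ci$, so (3) follows from Proposition \ref{prop:lift}. Finally, (3) implies (1) by Lemma \ref{lem:homotopy}(i). The three conditions are therefore equivalent, and (a) is proved.

For (b), take the system of Proposition \ref{prop:awfs}, which also makes both factorizations above functorial. The equivalence of (1) and (2) identifies its left class. An $h$-fibration is in the right class by Proposition \ref{prop:lift}. Conversely, a map $p$ in the right class is a retract of $Fp$, and hence is an $h$-fibration.
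\end{proof}

\begin{rmk}
The first step of Cole's construction is the pointed endofunctor $R$ of $\cC^{\mathbf 2}$ that sends $Z \to Y$ to $Z \cup_{NZ} (NZ \otimes I) \to Y$. By the universal property of the pushout, $R$-algebras and their morphisms are the cloven fibrations and strict squares. Hence \eqref{eq:universal} says that $Ff$ is the free $R$-algebra on $f$. Since free algebras are unique, our factorization is isomorphic to the one that \cite[5.21]{br} obtains from the free monad sequence. We have neither used nor reproved Kelly's theorem that this sequence converges.
\end{rmk}

\begin{rmk}
The topology of the interval enters the proof of Theorem \ref{thm:main} only through Lemma \ref{lem:homotopy} and the elementary properties of homotopy equivalences. The existence of initial factorizations, their lifting property, and Proposition \ref{prop:awfs} use only that $-\otimes I$ is a left adjoint with a natural map $i_0$ from the identity. These results therefore hold, under the same smallness condition, for any such cylinder on a locally small bicomplete category, as in the differential graded setting mentioned in \cite{br}.
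\end{rmk}

\end{document}
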